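\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pn}{\partial_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vst}{v_\star}
\newcommand{\tm}{T_{max}}
\newcommand{\ueps}{u_\eps}
\newcommand{\veps}{v_\eps}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{\star}{\rightharpoonup}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of global solvability in a radial\\
chemotaxis-consumption model with prescribed boundary signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
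\maketitle

\begin{abstract}
\noindent
This note deals with radial solutions of
\begin{align*}
  u_t &= \Delta u-\na\cdot(u\na v),\\
  v_t &= \Delta v-uv
\end{align*}
in a ball in $\R^n$, with no flux of $u$ through the boundary and with $v$ equal to a positive constant there.
Lankeit and Winkler obtained global bounded classical solutions for $n=2$ and global weak solutions for $n\in\{3,4,5\}$.
We give a short proof of both results, and extend the second to all $n\ge3$.

No regularity theory away from the origin is needed. One of the two boundary integrals in the energy balance is cubic in the
normal derivative of $v$, and it absorbs the other up to a remainder which the divergence theorem controls.
A brief proof of unique solvability of the stationary problem in general domains is included.
\end{abstract}

\section{Introduction}

Bacteria that swim toward oxygen usually receive it through the boundary of their habitat (\cite{tuval}).
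In the chemotaxis-consumption system
\begin{equation}\label{sys}
  \left\{\begin{array}{l}
  u_t=\Delta u-\na\cdot(u\na v),\\
  v_t=\Delta v-uv,
  \end{array}\right.
\end{equation}
it is therefore natural to confine the population $u$ by a no-flux condition, but to prescribe the boundary values of the
signal $v$. We refer to \cite{BL} for the modelling and to \cite{survey} for a survey.

Under homogeneous Neumann conditions, the large-data theory of \eqref{sys} is built on the functional
\begin{equation}\label{E}
  E=\io u\ln u+2\io|\na\sqrt v|^2,
\end{equation}
which is nonincreasing if the domain is convex (\cite{DLM}, \cite{win12}, \cite{TW}).
It has led to classical solutions in planar domains (\cite{win12}) and to weak solutions in every dimension (\cite{LW25}).
Very recently, a localized version combined with an $\eps$-regularity theory has given classical solutions in every dimension
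(\cite{SWY}).

Inhomogeneous boundary conditions add boundary integrals to $\frac{dE}{dt}$. These have been avoided by cutting off the energy
near the boundary, at the price of a weaker solution concept (\cite{WWX}). Boundary terms have also been estimated by trace
inequalities when the data are small (\cite{PX}) or the second equation is elliptic (\cite{FLM}). For radial solutions of
parabolic-elliptic variants with Dirichlet data, see \cite{YA} and \cite{win26}.

The work closest to ours, whose theorems we shall reprove, is that of Lankeit and Winkler \cite{LW} on radial solutions of
\eqref{sys} itself. There the boundary integrals are bounded before the energy is used. This takes a bootstrap away from the
origin, which alternates between semigroup estimates and localized testing procedures and passes through bounds for $\na v$ in
$L^1$, for $\na v$ in $L^q$, for $\na u^{p/2}$ with $p<1$, for $u$ in $L^p$ with $p<3$, and for $\na v$ in $L^\infty$.
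The planar case then requires a second coupled functional with a boundary term of its own, a logarithmic interpolation
inequality and a Moser iteration.

\medskip\noindent
{\bf Dissipation on the boundary. Main results.}\quad
Let $n\ge2$, $R>0$ and $\Om=B_R(0)\subset\R^n$. For a constant $\vst$ we study
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\Delta u-\na\cdot(u\na v), & x\in\Om,\ t>0,\\[1mm]
  v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
  \pn u-u\pn v=0,\quad v=\vst, & x\in\pO,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om,
  \end{array}\right.
\end{equation}
under the hypotheses of \cite{LW}:
\begin{equation}\label{init}
  \left\{\begin{array}{l}
  u_0,v_0\in W^{1,\infty}(\Om)\mbox{ are radially symmetric},\\[1mm]
  u_0\ge0,\quad u_0\not\equiv0,\quad v_0>0\mbox{ in }\bom,\quad v_0=\vst\mbox{ on }\pO.
  \end{array}\right.
\end{equation}
Note that these force $\vst>0$.

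Our observation is that the boundary integrals should not be estimated separately. Together they are at most
\[
  \int_{\pO}\Big\{u\,\pn v-\kappa(\pn v)^3\Big\}
\]
with some $\kappa>0$. Large positive values of $\pn v$ are thus harmless, and large negative values are excluded by a quadratic
barrier. What remains is $\int_{\pO}u^{3/2}$. For radial $u$ this grows at most like the power $\frac34$ of the dissipated
quantity $\io\frac{|\na u|^2}{u}$, so that the energy inequality closes without any previous regularity estimate.

In particular it bounds $\na v$ in a space-time $L^4$ norm. In the plane, this is just what the basic $L^p$ estimate for the
first equation requires, and we recover \cite[Theorem 1.1]{LW}:

\begin{theo}\label{T1}
  Let $n=2$ and assume \eqref{init}. Then \eqref{0} has exactly one classical solution with
  \[
    \left\{\begin{array}{l}
    u\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\\[1mm]
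    v\in\bigcap_{q>2}C^0([0,\infty);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\infty)).
    \end{array}\right.
  \]
  Both components are radially symmetric and positive in $\bom$ for each $t>0$, and
  \begin{equation}\label{bdd}
    \sup_{t>0}\Big\{\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\Big\}<\infty.
  \end{equation}
\end{theo}

The same inequality yields \cite[Theorem 1.2]{LW}. The restriction $n\le5$ made there disappears if the taxis flux is estimated
by means of the dissipated integral $\io u|\na v|^2$, an idea which we take from the treatment of the Neumann problem in
\cite{LW25}.

\begin{theo}\label{T2}
  Let $n\ge3$ and assume \eqref{init}. Then \eqref{0} has a global weak solution in the sense of Definition \ref{dw}
  which is radially symmetric for a.e.~$t>0$ and satisfies
  \begin{equation}\label{reg}
    \left\{\begin{array}{l}
    u\in L^\infty((0,\infty);L^1(\Om))\cap L^{\frac{n+2}{n}}_{loc}(\bom\times[0,\infty))
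      \cap L^{\frac{n+2}{n+1}}_{loc}([0,\infty);W^{1,\frac{n+2}{n+1}}(\Om)),\\[1mm]
    v\in L^\infty(\Om\times(0,\infty)),\quad
      v-\vst\in L^\infty((0,\infty);W^{1,2}_0(\Om))\cap L^4_{loc}([0,\infty);W^{1,4}(\Om)).
    \end{array}\right.
  \end{equation}
  For some $C>0$, moreover,
  \begin{equation}\label{b1}
    \io u(\cdot,t)\ln u(\cdot,t)\le C\quad\mbox{and}\quad\io|\na v(\cdot,t)|^2\le C\qquad\mbox{for a.e. }t>0,
  \end{equation}
  and
  \begin{equation}\label{b2}
    \int_t^{t+1}\io\Big\{u^{\frac{n+2}{n}}+|\na u|^{\frac{n+2}{n+1}}+|\na v|^4\Big\}\le C\qquad\mbox{for all }t>0.
  \end{equation}
\end{theo}

We do not decide whether these solutions are classical. The remaining result of \cite{LW} concerns steady states and is
independent of the above. It will be obtained from one fixed point argument and one comparison, without differentiating solutions
with respect to a parameter.

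\begin{theo}\label{T3}
  Let $\Om\subset\R^n$ be any smoothly bounded domain, and let $0\le\vst\in C^{2+\beta}(\bom)$ for some $\beta\in(0,1)$.
  For each $m\ge0$, exactly one solution $(u,v)\in(C^2(\bom))^2$ of the stationary problem \eqref{stat} fulfils $\io u=m$.
  When $\Om=B_R(0)$ and $\vst$ is constant, $u$ and $v$ are radially symmetric and convex.
\end{theo}

No lemma from \cite{LW} is used. We quote only Amann's local existence theorem, linear parabolic and elliptic theory, and
textbook interpolation, compactness and fixed point theorems.

\section{Local solutions, approximation and a continuation criterion}

Until the end of Section \ref{sec_weak} we assume \eqref{init} and write
\[
  m:=\io u_0,\qquad M:=\|v_0\|_{L^\infty(\Om)},\qquad L:=\|\na v_0\|_{L^\infty(\Om)},\qquad k:=n+3.
\]
To cover all dimensions at once, for $\eps\in[0,1)$ we work with
\begin{equation}\label{0eps}
  \left\{\begin{array}{ll}
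  u_t=\Delta u-\na\cdot(u\na v)-\eps u^k, & x\in\Om,\ t>0,\\[1mm]
  v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
  \pn u-u\pn v=0,\quad v=\vst, & x\in\pO,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om.
  \end{array}\right.
\end{equation}
Only $\eps=0$ is needed for Theorem \ref{T1}. Regularization by a damping term, as used for instance in \cite{LWang}, leaves the
flux unchanged. Writing $w:=ue^{-v}$, we thus have $\na u-u\na v=e^v\na w$ and
\begin{equation}\label{w}
  w_t=\Delta w+\na v\cdot\na w-(v_t+\eps u^{k-1})w\quad\mbox{in }\Om,\qquad \pn w=0\quad\mbox{on }\pO.
\end{equation}

We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
  \io|f|^{2+\frac4n}\le C_{GN}\Big\{\io|\na f|^2+\io f^2\Big\}\Big\{\io f^2\Big\}^{\frac2n},\qquad f\in W^{1,2}(\Om).
\end{equation}
By H\"older's and Young's inequalities, both with exponents $\frac{n+2}{n}$ and $\frac{n+2}{2}$, it implies that for each
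$\delta>0$,
\begin{equation}\label{drift}
  \io f^2|b|^2\le\delta\io|\na f|^2+C(\delta)\Big\{1+\io|b|^{n+2}\Big\}\io f^2,
  \qquad f\in W^{1,2}(\Om),\ b\in L^{n+2}(\Om;\R^n).
\end{equation}
Our only tool from linear parabolic regularity theory is the following.

\begin{lem}\label{lin}
  Given $p>n+2$, $\tau>0$ and $K>0$, there is $C>0$ with the following property. Let $t_0\in\R$,
  $Q:=\Om\times(t_0-\tau,t_0)$, $f\in L^p(Q)$ and $\|b\|_{L^\infty(Q)}\le K$, and consider $y_t=\Delta y+b\cdot\na y+f$ in $Q$,
  with either $y=0$ or $\pn y=0$ on $\pO$.

  (i) There is a unique solution $y\in W^{2,1}_p(Q)\subset C^0(\overline Q)$ with $y(\cdot,t_0-\tau)=0$, and
  \[
    \|y_t\|_{L^p(Q)}+\|y\|_{L^\infty(Q)}+\|\na y\|_{L^\infty(Q)}\le C\|f\|_{L^p(Q)}.
  \]

  (ii) With $Q':=\Om\times(t_0-\frac\tau2,t_0)$, every solution $y\in C^{2,1}(\overline Q)$ satisfies
  \[
    \|y_t\|_{L^p(Q')}+\|y\|_{L^\infty(Q')}+\|\na y\|_{L^\infty(Q')}\le C\|f\|_{L^p(Q)}+C\|y\|_{L^p(Q)}.
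  \]
\end{lem}
\begin{proof}
  Part (i) is the $W^{2,1}_p$ estimate (\cite[\S IV.9]{LSU}; see also \cite{DHP}) together with the embedding
  \cite[Lemma II.3.3]{LSU}. For (ii), apply (i) to $\zeta y$, where $\zeta(t):=\min\{1,\frac2\tau(t-t_0+\tau)\}$.
\end{proof}

Local solutions are supplied by general theory. Their dependence on $\eps$ will not be displayed before Section \ref{sec_weak}.

\begin{lem}\label{loc}
  For each $\eps\in[0,1)$ there are $\tm\in(0,\infty]$ and a classical solution
  \[
    u,v\in\bigcap_{q>n}C^0([0,\tm);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\tm))
  \]
  of \eqref{0eps} such that
  \begin{equation}\label{ext}
    \tm=\infty\qquad\mbox{or}\qquad
    \limsup_{t\nearrow\tm}\Big\{\|u(\cdot,t)\|_{C^1(\bom)}+\|v(\cdot,t)\|_{C^1(\bom)}\Big\}=\infty.
  \end{equation}
  For all $t\in(0,\tm)$ this solution is radially symmetric, with $u>0$ and $0<v\le M$ in $\bom$, and
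  \begin{equation}\label{mass}
    \io u(\cdot,t)+\eps\int_0^t\io u^k=m.
  \end{equation}
\end{lem}
\begin{proof}
  For the unknown $(u,v-\vst)$, \eqref{0eps} is a system in divergence form with smooth nonlinearities and the triangular
  diffusion matrix $\left(\begin{smallmatrix}1&-u\\0&1\end{smallmatrix}\right)$. The first component carries the conormal
  boundary condition and the second the homogeneous Dirichlet condition. For such normally elliptic problems and any $q>n$,
  Amann's theorem (\cite[Theorems 14.4 and 14.6]{amann93}, \cite{amann90}) gives a unique maximal solution which is continuous
  with values in $W^{1,q}$, classical for $t>0$, and global unless its $W^{1,q}$ norm becomes unbounded in finite time.
  By uniqueness and regularity for $t>0$, it is independent of $q$. By uniqueness and rotation invariance, it is radial.

  Testing the first equation by $\min\{u,0\}$ and using \eqref{drift} and Gronwall's lemma, we find that $u\ge0$.
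  The strong maximum principle and Hopf's lemma for \eqref{w} then give $u>0$ for $t>0$. Comparison in the second equation
  shows that $0<v\le M$, and integration of the first gives \eqref{mass}.
\end{proof}

A single criterion, of Ladyzhenskaya--Prodi--Serrin type, will serve both the planar problem and the approximate problems.

\begin{lem}\label{crit}
  Let $\eps\in[0,1)$, and suppose that
  \begin{equation}\label{LPS}
    \sup_{t\in[0,\tm)}\int_t^{\min\{t+1,\tm\}}\io|\na v|^{n+2}<\infty.
  \end{equation}
  Then $\tm=\infty$ and $\sup_{t\ge1}\big\{\|u(\cdot,t)\|_{C^1(\bom)}+\|v(\cdot,t)\|_{C^1(\bom)}\big\}<\infty$.
\end{lem}
\begin{proof}
  By \eqref{LPS}, there is $c_1>0$ such that $G:=1+\io|\na v|^{n+2}$ satisfies $\int_s^tG\le c_1(t-s+1)$ whenever
  $0\le s\le t<\tm$. We first show by induction that $\io u^p$ is bounded on $(0,\tm)$ for $p=1,2,4,8,\dots$.
  The case $p=1$ is contained in \eqref{mass}. For $p\ge2$ put $f:=u^{p/2}$ and $y:=\io f^2$. Then
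  \begin{align*}
    y'&\le-p(p-1)\io u^{p-2}|\na u|^2+p(p-1)\io u^{p-1}\na u\cdot\na v\\
      &\le-\io|\na f|^2+p^2\io f^2|\na v|^2\ \le\ -\frac12\io|\na f|^2+c_2Gy
  \end{align*}
  with some $c_2>0$, by Young's inequality, $\frac{2(p-1)}{p}\ge1$ and \eqref{drift}. Ehrling's lemma provides $c_3>0$ such that
  $(c_1c_2+1)y\le\frac12\io|\na f|^2+c_3(\io f)^2$, and $\io f$ is bounded by the induction hypothesis. Hence
  \[
    y'\le(c_2G-c_1c_2-1)\,y+c_4\qquad\mbox{on }(0,\tm)
  \]
  for some $c_4>0$. The integral of the bracket over $(s,t)$ is at most $c_1c_2-(t-s)$, so that $y\le e^{c_1c_2}(y(0)+c_4)$.

  Now fix $\tau\in(0,\min\{1,\tm\})$. The following bounds are uniform in $t_0\in(\tau,\tm)$. Lemma \ref{lin} (ii), applied to
  $v-\vst$ with source $-uv$ and exponent $2k$, bounds $\na v$ in $L^\infty$ and $v_t$ in $L^{2k}$ on
  $\Om\times(t_0-\frac\tau2,t_0)$. As $0\le w\le u$, both $w$ and $(v_t+\eps u^{k-1})w$ are then bounded in $L^k$ on this cylinder.
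  Applied there to \eqref{w}, the same lemma bounds $w(\cdot,t_0)$ in $C^1(\bom)$. Since $u=we^v$, the claim follows from
  \eqref{ext}.
\end{proof}

\section{Two estimates on the boundary}

The energy analysis needs two elementary facts about boundary values. The first expresses that consumption can only lower the
signal.

\begin{lem}\label{barrier}
  For all $\eps\in[0,1)$ we have $\pn v\ge-2L$ on $\pO\times(0,\tm)$.
\end{lem}
\begin{proof}
  The function $\psi(x):=\frac LR(R^2-|x|^2)$ is superharmonic and vanishes on $\pO$, and
  \begin{equation}\label{psi}
    |v_0(x)-\vst|\le L(R-|x|)\le\psi(x)\le2L(R-|x|)\qquad\mbox{for all }x\in\bom.
  \end{equation}
  Since $v_t\le\Delta v$, comparison gives $v-\vst\le\psi$. Equality holds on $\pO$, whence $\pn v\ge\pn\psi=-2L$.
\end{proof}

The second is where symmetry matters. Here and below we abbreviate
\[
  I:=\io\frac{|\na u|^2}{u}.
\]

\begin{lem}\label{trace}
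  For all $\eps\in[0,1)$ we have $|\pO|\,u\le\frac{nm}{R}+\sqrt{mI}$ on $\pO\times(0,\tm)$.
\end{lem}
\begin{proof}
  The function $u(\cdot,t)$ is constant on $\pO$, and by \eqref{mass} and the Cauchy--Schwarz inequality,
  \[
    R\int_{\pO}u=\io\na\cdot(ux)=n\io u+\io x\cdot\na u\le nm+R\sqrt{mI}.\qedhere
  \]
\end{proof}

\section{Energy analysis}

The cubic boundary term comes from the following variant of \cite[Lemma 3.3]{win12} and \cite[Lemma 4.2]{LW}, which we prove by
expanding one square. The matrix $B$ and its norm appear in a similar role in \cite[Lemma 2.5]{SWY}.

\begin{lem}\label{square}
  Let $\eta:=\frac1{n+8}$. If $z\in C^2(\bom)$ is radially symmetric and positive in $\bom$, and $g:=\frac{|\na z|^2}{z}$, then
  \[
    \io\Delta z\,(\Delta z+g)\ge3\eta\io g^2+(1-2\eta)\int_{\pO}g\,\pn z.
  \]
\end{lem}
\begin{proof}
  Put $P:=\frac1z\na z\otimes\na z$, $A:=D^2z-P$ and $B:=2P+g\,{\rm Id}$, as well as
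  \[
    d:=\na\cdot(g\na z)=g\Delta z+2D^2z:P-g^2.
  \]
  Since ${\rm tr}\,P=|P|=g$, we have
  \[
    |A|^2=|D^2z|^2+g\Delta z-d,\qquad A:B=d-2g^2,\qquad|B|^2=(n+8)g^2,
  \]
  and therefore
  \[
    0\le|A+\eta B|^2=|D^2z|^2+g\Delta z-(1-2\eta)d-3\eta g^2.
  \]
  It remains to integrate and to use that $\io|D^2z|^2\le\io(\Delta z)^2$. The latter holds because, with $r=|x|$, the difference
  $(\Delta z)^2-|D^2z|^2=(n-1)r^{1-n}(r^{n-2}z_r^2)_r$ has the integral $\frac{n-1}{R}|\pO|z_r^2(R)\ge0$.
\end{proof}

We can now derive the estimate from which both existence theorems follow.

\begin{lem}\label{energy}
  There is $C>0$ such that for all $\eps\in[0,1)$ and $t\in[0,\tm)$,
  \begin{equation}\label{e1}
    \io u(\cdot,t)\ln u(\cdot,t)\le C,\qquad\io|\na v(\cdot,t)|^2\le C
  \end{equation}
  and, with $\ln_+\xi:=\max\{\ln\xi,0\}$,
  \begin{equation}\label{e2}
    \int_t^{\min\{t+1,\tm\}}\io\Big\{\frac{|\na u|^2}{u}+u^{\frac{n+2}{n}}+u|\na v|^2+|\na v|^4+\eps u^k\ln_+u\Big\}\le C.
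  \end{equation}
\end{lem}
\begin{proof}
  All constants below are independent of $\eps$ and $t$. Let $z:=\sqrt v$ and $g:=\frac{|\na z|^2}{z}$, so that
  \[
    z_t=\Delta z+g-\tfrac12uz\qquad\mbox{and}\qquad2z\Delta z=\Delta v-2|\na z|^2.
  \]
  As the boundary values of $z$ do not depend on time,
  \[
    2\frac{d}{dt}\io|\na z|^2=-4\io z_t\Delta z=-4\io\Delta z\,(\Delta z+g)+\io u\Delta v-2\io u|\na z|^2.
  \]
  (Integrating by parts in the difference quotient shows that $z\in C^{2,1}$ suffices here.) By the no-flux condition,
  \[
    \frac{d}{dt}\io u\ln u=-I+\io\na u\cdot\na v-\eps\io u^k(\ln u+1).
  \]
  We add these identities, use $\io u\Delta v+\io\na u\cdot\na v=\int_{\pO}u\,\pn v$, and apply Lemma \ref{square}.
  Since $g\,\pn z=\frac{(\pn v)^3}{8\vst^2}$ on $\pO$, the functional $E$ from \eqref{E} satisfies
  \begin{equation}\label{key}
    E'+I+2\io u|\na z|^2+12\eta\io g^2+\eps\io u^k(\ln u+1)\le\int_{\pO}\Big\{u\,\pn v-\kappa(\pn v)^3\Big\}
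  \end{equation}
  on $(0,\tm)$, where $\kappa:=\frac{1-2\eta}{2\vst^2}>0$.

  Where $\pn v\le0$, the last integrand is at most $8\kappa L^3$ by Lemma \ref{barrier}. Where $0<\pn v\le\sqrt{u/\kappa}$, it is
  at most $\kappa^{-1/2}u^{3/2}$. Elsewhere it is negative. Lemma \ref{trace} and Young's inequality thus give $c_1,c_2>0$ with
  \[
    \int_{\pO}\Big\{u\,\pn v-\kappa(\pn v)^3\Big\}\le c_1\big(1+I^{\frac34}\big)\le\frac12I+c_2.
  \]
  Because $\eta\le\frac12$ and $\xi^k(\ln\xi+1)\ge\xi^k\ln_+\xi-1$ for $\xi>0$, \eqref{key} now implies that
  \begin{equation}\label{ode}
    E'+\eta D\le c_3:=c_2+|\Om|,\qquad\mbox{where}\quad D:=I+\io u|\na z|^2+\io g^2+\eps\io u^k\ln_+u.
  \end{equation}

  Next, \eqref{GN} for $f=\sqrt u$ and \eqref{mass} yield
  \begin{equation}\label{uGN}
    \io u^{\frac{n+2}{n}}\le C_{GN}\,m^{\frac2n}\Big(\frac I4+m\Big).
  \end{equation}
  Together with $u\ln u\le\frac n2u^{\frac{n+2}{n}}$ and $2|\na z|^2=2gz\le g^2+M$, this shows that $E\le c_4(D+1)$ for some
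  $c_4>0$. Hence $E'+\frac{\eta}{c_4}E\le c_3+\eta$. As $E$ is continuous at $t=0$ and $E(0)$ does not depend on $\eps$, it follows
  that $E$ is bounded from above, uniformly in $\eps$. Since also $E\ge\io u\ln u\ge-\frac{|\Om|}{e}$, integrating \eqref{ode}
  bounds the integral of $D$ over any subinterval of $(0,\tm)$ of length at most one. In view of \eqref{uGN},
  $|\na v|^2\le4M|\na z|^2$ and $|\na v|^4\le16M^3g^2$, this proves \eqref{e1} and \eqref{e2}.
\end{proof}

\section{The planar case. Proof of Theorem \ref{T1}}

For $n=2$, the bound \eqref{e2} contains \eqref{LPS}. Only the initial time layer and uniqueness need further comment.

\begin{proof}[Proof of Theorem \ref{T1}]
  Let $(u,v)$ be the solution from Lemma \ref{loc} for $\eps=0$. By Lemmas \ref{energy} and \ref{crit} it is global, and bounded in
  $(C^1(\bom))^2$ for $t\ge1$. As $u$ and $v$ are continuous, \eqref{bdd} follows once $\na v$ is bounded on $\Om\times(0,1)$.

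  Let $h$ solve the heat equation with zero boundary values and $h(\cdot,0)=v_0-\vst$. By \eqref{psi} and comparison,
  $|h(x,t)|\le\psi(x)\le2L(R-|x|)$. For small $a\in\R^n$, the caloric function $h(x+a,t)-h(x,t)$ therefore has modulus at most
  $2L|a|$ on the parabolic boundary of $(\Om\cap(\Om-a))\times(0,1)$, and hence inside. Thus $|\na h|\le2L$.
  The remainder $v-\vst-h$ has zero initial and boundary values and the bounded source $-uv$. By the maximum principle it is the
  solution from Lemma \ref{lin} (i), so its gradient is bounded as well.

  If $(\tilde u,\tilde v)$ is another solution in the stated class, put $U:=u-\tilde u$ and $V:=v-\tilde v$, and fix $T>0$.
  On $(0,T)$, the functions $\tilde u$ and $v$ are bounded and $\na v$ is bounded in $L^4(\Om)$. By Young's inequality and
  \eqref{drift}, there is thus $c_1>0$ such that
  \begin{align*}
    \frac{d}{dt}\io U^2&=-2\io|\na U|^2+2\io(U\na v+\tilde u\na V)\cdot\na U\le c_1\io U^2+c_1\io|\na V|^2,\\
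    \frac{d}{dt}\io V^2&=-2\io|\na V|^2-2\io(vU+\tilde uV)V\le-2\io|\na V|^2+c_1\io(U^2+V^2)
  \end{align*}
  on $(0,T)$. Gronwall's lemma for $\io U^2+c_1\io V^2$ gives $U=V=0$.
\end{proof}

\section{Higher dimensions. Proof of Theorem \ref{T2}}\label{sec_weak}

We adopt the solution concept of \cite{LW}.

\begin{defi}\label{dw}
  A {\em global weak solution} of \eqref{0} is a pair of nonnegative functions $u,v\in L^1_{loc}([0,\infty);W^{1,1}(\Om))$ such that
  $v(\cdot,t)-\vst\in W^{1,1}_0(\Om)$ for a.e.~$t>0$, that $uv$ and $u|\na v|$ lie in $L^1_{loc}(\bom\times[0,\infty))$, and that
  \begin{align}
    -\int_0^\infty\io u\vp_t-\io u_0\vp(\cdot,0)&=-\int_0^\infty\io(\na u-u\na v)\cdot\na\vp,\label{wu}\\
    -\int_0^\infty\io v\phi_t-\io v_0\phi(\cdot,0)&=-\int_0^\infty\io(\na v\cdot\na\phi+uv\phi)\label{wv}
  \end{align}
  for all $\vp\in C_0^\infty(\bom\times[0,\infty))$ and $\phi\in C_0^\infty(\Om\times[0,\infty))$.
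\end{defi}

The exponent $k$ was chosen so that the mass identity alone makes the approximate solutions global.

\begin{lem}\label{glob}
  If $\eps\in(0,1)$, then $\tm=\infty$.
\end{lem}
\begin{proof}
  Suppose that $\tm<\infty$. By \eqref{mass} we have $uv\in L^k(\Om\times(0,\tm))$. Since $k>n+2$, Lemma \ref{lin} (ii) with
  $\tau=\frac12\tm$ bounds $\na v$ on $\Om\times(\frac12\tm,\tm)$. As also $v\in C^0([0,\frac12\tm];W^{1,n+2}(\Om))$,
  condition \eqref{LPS} holds, and Lemma \ref{crit} gives a contradiction.
\end{proof}

From now on these solutions are denoted by $(\ueps,\veps)$. In the limit $\eps\searrow0$, only the first component has to converge
strongly.

\begin{proof}[Proof of Theorem \ref{T2}]
  Let $q:=\frac{n+2}{n+1}$. As $\frac{q}{2-q}=\frac{n+2}{n}$, Young's inequality gives
  \begin{equation}\label{flux}
    |\na\ueps|^q+|\ueps\na\veps|^q\le\frac{|\na\ueps|^2}{\ueps}+\ueps|\na\veps|^2+2\ueps^{\frac{n+2}{n}}.
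  \end{equation}
  For each $T>0$, \eqref{e2} therefore bounds $\ueps$ in $L^q((0,T);W^{1,q}(\Om))$ and the flux $\na\ueps-\ueps\na\veps$ in
  $L^q(\Om\times(0,T))$, while \eqref{mass} bounds $\eps\ueps^k$ in $L^1(\Om\times(0,T))$. The exponent conjugate to $q$ is $n+2$,
  and $W^{1,n+2}(\Om)\hookrightarrow L^\infty(\Om)$. Hence $u_{\eps t}$ is bounded in $L^1((0,T);(W^{1,n+2}(\Om))^\star)$.
  By the Aubin--Lions lemma (\cite[Corollary 4]{simon}), these bounds on $\ueps$ and $u_{\eps t}$ make $(\ueps)$ relatively
  compact in $L^q(\Om\times(0,T))$.

  Using also \eqref{e1} and $\veps\le M$, we find a sequence $\eps=\eps_j\searrow0$ along which
  \begin{align*}
    &\ueps\to u\ \mbox{ in $L^1_{loc}$ and a.e.},
    &&\na\ueps\wto\na u\ \mbox{ in }L^q_{loc},\\
    &\veps\wsto v\ \mbox{ in }L^\infty(\Om\times(0,\infty)),
    &&\na\veps\wto\na v\ \mbox{ in $L^4_{loc}$ and weakly-$\star$ in }L^\infty((0,\infty);L^2(\Om)),
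  \end{align*}
  where local spaces refer to $\bom\times[0,\infty)$. Nonnegativity, radial symmetry and the boundary values of $\veps$ are preserved
  in the limit. Fatou's lemma and weak lower semicontinuity turn \eqref{mass}, \eqref{e1}, \eqref{e2} and \eqref{flux} into
  \eqref{reg}, \eqref{b1} and \eqref{b2}.

  The pair $(\ueps,\veps)$ satisfies \eqref{wv}, and it satisfies \eqref{wu} with the additional term
  $-\eps\int_0^\infty\io\ueps^k\vp$ on the right. This term disappears in the limit, because by \eqref{e2},
  \[
    \eps\int_0^T\io\ueps^k\le\eps N^k|\Om|T+\frac{C(T+1)}{\ln N}\qquad\mbox{for all $N>1$ and $T>0$}.
  \]
  Clearly $\ueps\veps\wto uv$ in $L^1_{loc}$. Finally, $\sqrt{\ueps}\to\sqrt u$ in $L^2_{loc}$, so that
  $\sqrt{\ueps}\na\veps\wto\sqrt u\na v$ in $L^1_{loc}$, and then also in $L^2_{loc}$ due to \eqref{e2}.
  Multiplying by $\sqrt{\ueps}$ once more, we obtain $\ueps\na\veps\wto u\na v$ in $L^1_{loc}$.
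  Thus $(u,v)$ meets all requirements of Definition \ref{dw}.
\end{proof}

\section{Steady states. Proof of Theorem \ref{T3}}

Let now $\Om$ and $\vst$ be as in Theorem \ref{T3}, and consider
\begin{equation}\label{stat}
  \left\{\begin{array}{ll}
  0=\Delta u-\na\cdot(u\na v),\quad0=\Delta v-uv\qquad&\mbox{in }\Om,\\[1mm]
  \pn u=u\pn v,\quad v=\vst&\mbox{on }\pO.
  \end{array}\right.
\end{equation}
We eliminate $u$ as in \cite{BL} and \cite{LW}, and then work directly with the resulting nonlocal equation.
For constant $\vst$, that equation was treated by comparison methods in \cite{LWY}. The convexity argument at the end is the one
from \cite{LW}.

\begin{proof}[Proof of Theorem \ref{T3}]
  If $(u,v)$ solves \eqref{stat}, then $w=ue^{-v}$ satisfies $\na\cdot(e^v\na w)=0$ and $\pn w=0$. Testing by $w$ shows that $w$ is
  constant. Hence \eqref{stat} with $\io u=m$ is equivalent to
  \begin{equation}\label{nonloc}
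    u=\alpha e^v,\qquad\alpha=\frac{m}{\io e^v},\qquad\Delta v=\alpha e^vv\ \mbox{ in }\Om,\qquad v=\vst\ \mbox{ on }\pO.
  \end{equation}
  By the maximum principle, each solution satisfies $0\le v\le\gamma:=\max_{\pO}\vst$.

  {\em Existence.} Fix $p>n$ and let $X:=\{\vp\in C^0(\bom)\mid0\le\vp\le\gamma\}$. For $\vp\in X$, the coefficient
  $a_\vp:=me^\vp/\io e^\vp$ lies between $0$ and $me^\gamma/|\Om|$. The problem $\Delta v=a_\vp v$, $v|_{\pO}=\vst$, thus has a
  unique solution $v=:\Phi(\vp)$ in $W^{2,p}(\Om)$; it belongs to $X$, and $\Phi(X)$ is bounded in $W^{2,p}(\Om)$
  (\cite[Theorems 9.1 and 9.15, Lemma 9.17]{GT}). So $\Phi(X)$ is relatively compact in $X$, and together with uniqueness for the
  linear problem this bound also makes $\Phi$ continuous. Schauder's theorem gives a fixed point $v$. Since $v\in C^1(\bom)$, we have
  $a_vv\in C^\beta(\bom)$, and hence $v\in C^{2+\beta}(\bom)$ by \cite[Theorem 6.14]{GT}.

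  {\em Uniqueness.} For $m=0$ we have $u=0$, and $v$ is the harmonic extension of $\vst|_{\pO}$. For $m>0$, take two solutions of
  \eqref{nonloc}, labelled so that $\alpha_1\ge\alpha_2>0$. Then
  \[
    \rho:=\ln\frac{u_1}{u_2}=\ln\frac{\alpha_1}{\alpha_2}+v_1-v_2
  \]
  is nonnegative on $\pO$. At a negative interior minimum of $\rho$ we would have $0<u_1<u_2$ and $0\le v_1<v_2$, and so
  $\Delta\rho=u_1v_1-u_2v_2<0$, which is impossible. Thus $u_1\ge u_2$, and equality of the masses gives $\rho\equiv0$.
  On $\pO$ this means that $\alpha_1=\alpha_2$, and then $v_1=v_2$ in $\Om$.

  {\em Convexity.} If $\Om=B_R(0)$ and $\vst$ is constant, uniqueness makes the solution radial, and \eqref{nonloc} integrates to
  \[
    v_r(r)=\alpha r\int_0^1s^{n-1}v(rs)e^{v(rs)}\,ds,\qquad r\in[0,R].
  \]
  This shows first that $v$ is nondecreasing in $r$, and then that $v_r$ is. Consequently $v$ is convex on $\Om$, and so is
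  $u=\alpha e^v$.
\end{proof}

\end{document}
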